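\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\oG}{\overline{\mathcal{G}}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lm}{lm}
\DeclareMathOperator{\HNN}{HNN}
\DeclareMathOperator{\coker}{coker}

\title{Accessibility of pro-$p$ groups with and without acylindricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the pro-$p$ version of Sela's acylindrical accessibility stated by Castellano and Zalesskii is false, already for the free pro-$p$ group of rank $2$. We replace it by theorems that need no acylindricity. In particular, a finitely generated pro-$p$ group cannot be split indefinitely over subgroups with a bounded number of generators. We obtain a Bass--Serre structure theorem for actions with edge stabilizers of bounded rank, and we bound the splittings of a $PD^n$ pro-$p$ group over $p$-adic analytic subgroups.
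\end{abstract}

\section{Introduction}

Accessibility of a group can mean two things: that the process of refining its splittings must stop, or, more strongly, that its reduced splittings have a bounded number of edges. For splittings over finite groups, Dunwoody proved the strong form for finitely presented groups \cite{D85} and showed that even the weak form fails for finitely generated ones \cite{D93}. Sela \cite{Sela} obtained a bound for finitely generated groups by restricting to $k$-acylindrical splittings. Weidmann \cite{We} made it linear in $k$ and in the number of generators, and Hill \cite{Hill} found its sharp value.

For a finitely generated pro-$p$ group $G$, Wilkes \cite{Wi} gave a bound when the edge groups have bounded order, and Chatzidakis and Zalesskii \cite{ChZ} gave one when they are procyclic. The main theorem of Castellano and Zalesskii \cite[Theorem 1.1]{CaZ} asserts that every reduced $k$-acylindrical splitting $G=\Pi_1(\G,\Gamma)$ satisfies
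\begin{equation}\label{claimed}
|E(\Gamma)|\leq d(G)(4k+1)-1 .
\end{equation}
Acylindrical accessibility has since been quoted in the JSJ theory of pro-$p$ groups \cite{Z}. It turns out that \eqref{claimed} is false, and that no other bound can take its place.

\begin{thm}\label{examples}
Let $p$ be any prime.
\begin{enumerate}
\item[(i)] For every $n$ there is a $2$-generated pro-$p$ group with a reduced $2$-acylindrical splitting that has $n$ edges and edge groups $\Z_p^2$.
\item[(ii)] For every $n$ the free pro-$p$ group of rank $2$ has a reduced $1$-acylindrical splitting with $n$ edges and edge groups free of rank $2$.
\item[(iii)] The free pro-$p$ group of rank $3$ has an infinite sequence of reduced $2$-acylindrical splittings with finitely generated edge groups, each a proper refinement of the previous one.
\end{enumerate}
\end{thm}

So a correct theorem needs a hypothesis other than acylindricity. Our main result says that a bound on the number of generators of the edge groups is enough, and that acylindricity can then be dropped.

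\begin{thm}\label{main}
Let $G$ be a finitely generated pro-$p$ group and let $r\geq 1$. Consider the reduced splittings of $G$ with $d(\G(e))\leq r$ for all edges $e$.
\begin{enumerate}
\item[(i)] There is no infinite sequence of such splittings, each a proper refinement of the previous one.
\item[(ii)] If $G$ does not split over a subgroup $C$ with $d(C)\leq r-2$, then the number of edges of such splittings is bounded.
\end{enumerate}
\end{thm}

For example, a finitely generated freely indecomposable pro-$p$ group is accessible in the strong sense over $2$-generated subgroups. For abstract groups part (i) fails already when $r=1$ \cite{DJ}. By Theorem \ref{examples}, neither the bound $r$ in (i) nor the extra hypothesis in (ii) can be omitted, even for acylindrical splittings. Part (ii) comes from the following explicit substitute for \eqref{claimed}.

\begin{thm}\label{explicit}
Let $G=\Pi_1(\G,\Gamma)$ be a reduced splitting of a finitely generated pro-$p$ group and $U$ an open normal subgroup of $G$. Suppose that for every edge $e$
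$$|\G(e)U/U|\leq p^s\qquad\text{and}\qquad d(\G(e))\leq d(\G(e)U/U)+1 .$$
Then $|E(\Gamma)|\leq 19(s+2)p^s\,d(G)$.
\end{thm}

With worse constants, this contains the bound of \cite{ChZ} (take $U=G$) and that of \cite{Wi} (take $U$ meeting the edge groups trivially). Theorem \ref{examples}(i) with $U=G$ shows that $+1$ cannot be replaced by $+2$.

One reason to study accessibility is that it yields structure theorems for actions on pro-$p$ trees. The case $r=1$ of the next result is proved in \cite{ChZ}.

\begin{thm}\label{trees}
Let a finitely generated pro-$p$ group $G$ act on a pro-$p$ tree $T$ with edge stabilizers of Pr\"ufer rank at most $r$. Then $G$ is the fundamental group of a finite reduced graph of finitely generated pro-$p$ groups whose vertex groups are vertex stabilizers of $T$ and whose edge groups fix edges of $T$. Every vertex stabilizer of $T$ is conjugate into a vertex group.
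\end{thm}

It follows that an amalgam of coherent pro-$p$ groups over an analytic subgroup is coherent (Corollary \ref{coherent}). In \cite[Corollary 3.14]{CaZ} this was deduced from \eqref{claimed} under a malnormality assumption. The construction of JSJ-decompositions in \cite[Theorem 1.2]{CaZ} also starts from acylindrical accessibility, applied to splittings of a $PD^n$ pro-$p$ group over polycyclic subgroups. We prove the bound needed there in a stronger form. We do not revisit the other steps of that construction.

\begin{thm}\label{PD}
For every $PD^n$ pro-$p$ group $G$ there is a bound on the number of edges of the reduced splittings of $G$ with $p$-adic analytic edge groups.
\end{thm}

Section 2 fixes the terminology and shows that splittings pass to limits. Section 3 contains the proofs of Theorems \ref{main}--\ref{trees}, and Section 4 that of Theorem \ref{PD}. Section 5, which is independent of Sections 3 and 4, proves Theorem \ref{examples}. The step of \cite{CaZ} that fails is identified in Remark \ref{gap}.

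\section{Notation, definitions and basic results}

\begin{para}{\bf Notation.}
We write $d(G)$ for the minimal number of generators of $G$, $\Phi^j(G)$ for the terms of its Frattini series, and $H_1(G)=G/\Phi(G)$. The \emph{Pr\"ufer rank} of $G$ is the supremum of $d(H)$ over all $H\leq G$. It is finite exactly when $G$ is $p$-adic analytic \cite{DDMS}.
\end{para}

\begin{para}{\bf Conventions.}
Subgroups are closed and maps are continuous. Generation and presentations are meant in the category of pro-$p$ groups. Statements of \cite{CaZ} and \cite{ChZ} are numbered as on arXiv. We use without comment that finitely generated pro-$p$ groups are Hopfian, that free factors are malnormal, and that subgroups of the two factors of $A\amalg B$ generate their free pro-$p$ product (see \cite[\S\S 2.5, 9.1]{RZ}).
\end{para}

\subsection{Pro-$p$ trees}

Let $G$ act on a pro-$p$ tree $T$. We need the following facts from \cite[Section 3]{horizons} and \cite[Chapters 3 and 4]{R}.
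\begin{enumerate}
\item[(T1)] The fixed set of a subgroup is empty or a pro-$p$ subtree, and it is non-empty if the subgroup is finite. A subgroup fixing two distinct vertices fixes the geodesic between them, which contains an edge.
\item[(T2)] If $U$ is normal in $G$ and $\tilde U$ is generated by the vertex stabilizers of $U$, then $\tilde U\backslash T$ is a pro-$p$ tree and $U/\tilde U$ is the free pro-$p$ group $\pi_1(U\backslash T)$.
\end{enumerate}
The action is \emph{$k$-acylindrical} if no $g\neq1$ fixes a geodesic of length greater than $k$.

\subsection{Finite graphs of pro-$p$ groups}

Let $(\G,\Gamma)$ be a finite connected graph of pro-$p$ groups and $D$ a maximal subtree of $\Gamma$. The group $\Pi_1(\G,\Gamma)$ is generated by the vertex groups and letters $t_e$, $e\in E(\Gamma)$, subject to $t_e=1$ for $e\in D$ and $\partial_0(g)=t_e\partial_1(g)t_e^{-1}$ for $g\in\G(e)$. The graph of groups is \emph{proper} if the vertex groups embed in $\Pi_1(\G,\Gamma)$. It is \emph{reduced} if $\partial_0$ and $\partial_1$ are not surjective on any edge other than a loop.

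A \emph{splitting} of $G$ is an expression $G=\Pi_1(\G,\Gamma)$ with $(\G,\Gamma)$ finite and proper. The group $G$ then acts on the standard pro-$p$ tree $\bigsqcup_{m\in\Gamma}G/\G(m)$, whose edge set is closed. The splitting is $k$-acylindrical if this action is. We say that $G$ \emph{splits over} $C$ if it has a reduced splitting with one edge and edge group $C$.

Collapsing disjoint connected subgraphs $\Delta$ of $\Gamma$ to vertices with groups $\Pi_1(\G,\Delta)$ gives again a splitting of $G$ \cite[Section 2]{Wi}. The original splitting is called a \emph{refinement} of the new one, and a \emph{proper refinement} if it has more edges. A collapse of a reduced splitting is reduced, since vertex groups only grow.

An \emph{arc} in $\Gamma$ is an edge path without repeated edges whose inner vertices have valency $2$. A loop contributes $2$ to the valency $\val(v)$.

\begin{lem}\label{count}
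Let $G=\Pi_1(\G,\Gamma)$ be a splitting with $d=d(G)$ finite. Let
$$\delta=\partial_0-\partial_1\colon\bigoplus_e H_1(\G(e))\longrightarrow\bigoplus_v H_1(\G(v)),$$
and let $\rho_e\leq d(\G(e))$ be the rank of $\delta$ on $H_1(\G(e))$.
\begin{enumerate}
\item[(i)] $\sum_v d(\G(v))\leq d+\sum_e\rho_e$.
\item[(ii)] If the splitting is reduced, then $\Gamma$ has at most $d$ vertices of valency $1$, one has $\sum_{\val(v)\neq2}\val(v)\leq 6d$, and $E(\Gamma)$ can be partitioned into at most $3d$ arcs.
\end{enumerate}
\end{lem}

\begin{proof}
Put $b=|E(\Gamma)|-|V(\Gamma)|+1$. The presentation gives $d=b+\dim\coker\delta$, and (i) follows.

For (ii) we may assume that $\Gamma$ has an edge. Let $\ell$ be the number of vertices of valency $1$. At such a vertex $v$, with edge $e$, the map $H_1(\G(e))\to H_1(\G(v))$ has non-zero cokernel. The space $\coker\delta$ maps onto the direct sum of these cokernels, so $b+\ell\leq d$. Since $\sum_v(\val(v)-2)=2b-2$,
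$$\sum_{\val(v)\neq2}\val(v)\leq \ell+3\sum_{\val(v)\geq3}(\val(v)-2)=\ell+3(2b-2+\ell)\leq6d .$$
If $\Gamma$ is a circuit, it is a single arc. Otherwise the number of maximal arcs is half of the left-hand side.
\end{proof}

\subsection{Chains and limits of subgroups}

The next lemma is due to Shusterman \cite[Theorem 1.1]{Sh}.

\begin{lem}\label{acc}
An ascending chain $M_1\leq M_2\leq\cdots$ of subgroups of a pro-$p$ group with $d(M_i)\leq m$ for all $i$ is eventually constant.
\end{lem}

\begin{proof}
Let $M$ be the closure of the union. Each finite quotient of $M$ is the image of some $M_i$, so $d(M)\leq m$. Hence $M_i\Phi(M)=M$ for some $i$, and $M_i=M$.
\end{proof}

For subgroups of a finitely generated pro-$p$ group $G$, write $C_i\to C$ if for every open normal subgroup $U$ we have $C_iU=CU$ for all large $i$. By a diagonal argument every sequence of subgroups has a convergent subsequence. A common bound on the $d(C_i)$, or on the Pr\"ufer ranks of the $C_i$, passes to $C$.

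\begin{lem}\label{closed}
Let $G$ be finitely generated. If $G$ splits over each $C_i$ and $C_i\to C$, then $G$ splits over $C$.
\end{lem}

\begin{proof}
After passing to a subsequence, either $G=A_i\amalg_{C_i}B_i$ with $A_i\to A$ and $B_i\to B$, or $G=\HNN(A_i,C_i,t_i)$ with $A_i\to A$ and $t_i\to t$. Then $C\leq A\cap B$, respectively $C,\,t^{-1}Ct\leq A$. Form $P=A\amalg_CB$, respectively $P=\HNN(A,C,t)$. The natural map $\pi\colon P\to G$ is onto, because it is onto modulo $\Phi(G)$.

For $U$ open and normal in $G$, let $P_U$ be obtained by the same construction from the images of the data in $G/U$. Every finite quotient of $P$ is a quotient of some $P_U$. For large $i$ the data of the $i$-th splitting have the same images in $G/U$, so $P_U$ is a quotient of $G$. Hence $P$ is finitely generated and $|P/\Phi^j(P)|\leq|G/\Phi^j(G)|$ for all $j$. Therefore $\pi$ is an isomorphism.

This splitting is proper because $A$ and $B$ are subgroups of $G$. In the amalgam case $A\Phi(G)=A_i\Phi(G)\neq G$ for large $i$, and likewise for $B$, so it is also reduced.
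\end{proof}

\section{Accessibility without acylindricity}

Throughout this section $G$ is finitely generated and $d=d(G)$.

\subsection{Sequences of refinements}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Suppose that $(\G_n,\Gamma_n)$ is such a sequence. Then $E(\Gamma_n)\subsetneq E(\Gamma_{n+1})$, so $\E=\bigcup_nE(\Gamma_n)$ is countably infinite. By Lemma \ref{count}(ii) we may partition each $E(\Gamma_n)$ into arcs with distinct labels from $\{1,\dots,3d\}$. For $e,f\in\E$ and large $n$, record the label of the arc containing $e$, the direction in which this arc traverses $e$, and whether $e$ precedes $f$ on it. Passing to a diagonal subsequence, we may assume that each of these data is eventually independent of $n$.

Infinitely many edges have the same eventual label. They are linearly ordered by eventual precedence, so they contain an infinite strictly monotone sequence $e_0,e_1,\dots$. Reversing all arcs if necessary, we obtain that for each $i$ and all large $n$ the edges $e_0,\dots,e_i$ occur in this order on one arc of $\Gamma_n$.

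For $i\geq1$ let $\Delta_{i,n}$ be the part of this arc strictly between $e_0$ and $e_i$. It is a line, possibly a single vertex. All its vertices have valency $2$ in $\Gamma_n$, so it is a connected component of $\Gamma_n\setminus\{e_0,e_i\}$. Collapsing all these components gives a splitting of $G$ with two edges, which does not depend on $n$. The group $M_{i,n}=\Pi_1(\G_n,\Delta_{i,n})$ is its vertex group at the end of $e_0$ towards which the arc points. Thus the conjugacy class of $M_{i,n}$ is the same for all large $n$, and $d(M_{i,n})\leq d+2r$ by Lemma \ref{count}(i).

For large $n$ the edge $e_i$ lies in the line $\Delta_{i+1,n}$. Since $(\G_n,\Gamma_n)$ is reduced,
$$M_{i+1,n}=M_{i,n}\amalg_{\G_n(e_i)}M'\qquad\text{with }M'\neq\G_n(e_i).$$
A proper subgroup of a pro-$p$ group has proper normal closure. So killing $M_{i,n}$ leaves a non-trivial quotient of $M'$, and $M_{i,n}\neq M_{i+1,n}$. Choosing representatives of the conjugacy classes one after another, we get an infinite strictly ascending chain of subgroups with at most $d+2r$ generators. This contradicts Lemma \ref{acc}.
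\end{proof}

\subsection{Bounds on the number of edges}

The first half of the next proof is the Euler characteristic count of Wilkes \cite[Section 3]{Wi}. The second half handles the vertices which that count does not see.

\begin{proof}[Proof of Theorem \ref{explicit}]
We may assume $|E(\Gamma)|\geq2$, so that no vertex of valency $2$ carries a loop. Put $\oG(m)=\G(m)/(\G(m)\cap U)$ for $m\in\Gamma$. Each edge has two \emph{ends}, and an end of $e$ at $v$ gives an embedding $\oG(e)\to\oG(v)$. Call $v$ \emph{flat} if $\val(v)=2$ and both embeddings at $v$ are onto. Let $f$ be the number of flat vertices and $N$ the sum of the valencies of the other vertices. Then $|E(\Gamma)|=f+N/2$.

\smallskip
\emph{Bounding $N$.} Let $T$ be the standard tree. The finite connected graph $U\backslash T$ has $[G:U]/|\oG(m)|$ elements over $m\in\Gamma$. By (T2) and Schreier's inequality, its fundamental group has rank at most $1+[G:U](d-1)$. Hence
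$$\sum_v\kappa(v)\leq d-1,\qquad\text{where}\quad \kappa(v)=\frac12\sum_{\text{ends at }v}\frac1{|\oG(e)|}\;-\;\frac1{|\oG(v)|}.$$
We have $\kappa(v)\geq-1/2$ if $\val(v)=1$, and $\kappa(v)\geq0$ otherwise. If $\val(v)=2$ and $v$ is not flat, then $\kappa(v)\geq 1/(4p^s)$. By Lemma \ref{count}(ii) there are at most $4p^s(d+d/2)=6p^sd$ vertices of the last kind, and so
$$N\leq 6d+12p^sd\leq18p^sd .$$

\emph{Bounding $f$.} The vertex groups are finitely generated by Lemma \ref{count}(i). Let $K_m$ be the kernel of the surjection $H_1(\G(m))\to H_1(\oG(m))$. By hypothesis $\dim K_e\leq1$. An end of $e$ at $v$ induces a map $K_e\to K_v$, and we call the end \emph{active} if this map is non-zero. Give the end the weight $\frac12d(\oG(e))+\frac34$ if it is active, and $\frac12d(\oG(e))+\frac14$ if it is not.

We always have $\rho_e\leq d(\oG(e))+1$, and $\rho_e\leq d(\oG(e))$ if neither end of $e$ is active. So $\rho_e$ is at most the sum of the two weights of $e$. Let $\mu(v)$ be $d(\G(v))$ minus the weights of all ends at $v$. Lemma \ref{count}(i) gives $\sum_v\mu(v)\leq d$.

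Let $v$ be flat and $e$ an edge at $v$. Then $H_1(\oG(e))\to H_1(\oG(v))$ is an isomorphism, whereas $H_1(\G(e))\to H_1(\G(v))$ is not onto because the splitting is reduced. Hence $K_e\to K_v$ is not onto. So $\dim K_v\geq1$, and $\dim K_v\geq2$ if some end at $v$ is active. Therefore
$$\mu(v)\geq\min\{1-\tfrac12,\;2-\tfrac32\}=\tfrac12 .$$
For any other vertex $\mu(v)\geq-(\frac s2+\frac34)\val(v)$, since $d(\oG(e))\leq s$. Summing over $v$ gives $f\leq2d+(s+\frac32)N$. Thus
$$|E(\Gamma)|\leq2d+(s+2)N\leq19(s+2)p^sd .\qedhere$$
\end{proof}

\begin{prop}\label{drop}
Let $\E$ be a family of subgroups of $G$, each generated by at most $r$ elements. Suppose that $G$ has reduced splittings with edge groups in $\E$ and arbitrarily many edges. Then there is a convergent sequence $C_i\to C$ with $C_i\in\E$ such that $G$ splits over each $C_i$ and over $C$, and $d(C)\leq d(C_i)-2$ for all $i$.
\end{prop}

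\begin{proof}
Put $U_i=\Phi^i(G)$. By Theorem \ref{explicit} with $p^s=[G:U_i]$, some reduced splitting has an edge group $C_i\in\E$ with $d(C_iU_i/U_i)\leq d(C_i)-2$. Collapsing the other edges shows that $G$ splits over $C_i$. Along a subsequence $C_i\to C$, and $G$ splits over $C$ by Lemma \ref{closed}. As $d(C)\leq r$, there is $j$ with $d(C)=d(CU_j/U_j)$. For all large $i$ in the subsequence,
$$d(C)=d(C_iU_j/U_j)\leq d(C_iU_i/U_i)\leq d(C_i)-2.\qedhere$$
\end{proof}

Taking for $\E$ all subgroups with at most $r$ generators proves Theorem \ref{main}(ii).

\subsection{Actions on pro-$p$ trees}

We use the following result of Chatzidakis and Zalesskii. The passage to the limit in the proof below follows their method.

\begin{lem}[{\cite[Lemma 4.1]{ChZ}}]\label{tower}
Let $G$ act on a pro-$p$ tree $T$. There are open normal subgroups $U_1\geq U_2\geq\cdots$ such that $G=\varprojlim G_n$, where $G_n=G/\tilde U_n$, and reduced splittings $G_n=\Pi_1(\G_n,\Gamma_n)$ with finite vertex groups, with the following property. For $m\geq n$ the projection $G_m\to G_n$ is induced by a morphism $(\G_m,\Gamma_m)\to(\G_n,\Gamma_n)$ whose underlying map of graphs is a collapse of edges.
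\end{lem}

Only edges that are not loops are collapsed here, so the fibres of $\Gamma_m\to\Gamma_n$ over vertices are trees.

\begin{proof}[Proof of Theorem \ref{trees}]
Keep the notation of Lemma \ref{tower}. The group $G_n$ acts on the pro-$p$ tree $T_n=\tilde U_n\backslash T$. Its stabilizers are the images of the stabilizers in $G$, and they are finite. We begin with three observations.

\smallskip
(a) \emph{If $\G_n(v)$ is conjugate into $\G_n(w)$, then $v=w$.} Otherwise $\G_n(v)$ fixes a geodesic of the standard tree whose image in $\Gamma_n$ joins $v$ to $w$. This image contains an edge $e$ at $v$ which is not a loop. Then $|\G_n(e)|\geq|\G_n(v)|$, contrary to reducedness. By (T1) it follows that the vertex groups are maximal finite subgroups of $G_n$.

\smallskip
(b) \emph{Each $\G_n(e)$ has Pr\"ufer rank at most $r$.} For each vertex $v$ let $x_v$ be any vertex of $T_n$ fixed by $\G_n(v)$. By (a) its stabilizer is $\G_n(v)$. The group $\G_n(e)$ fixes $x_{d_0(e)}$ and $t_ex_{d_1(e)}$. These vertices are distinct: by (a) if $e$ is not a loop, and because $t_e$ has infinite order if it is. So $\G_n(e)$ fixes an edge of $T_n$.

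\smallskip
(c) \emph{For $m\geq n$ and $v\in V(\Gamma_n)$, there is a vertex $u$ of $\Gamma_m$ over $v$ such that $\G_m(u)$ maps onto $\G_n(v)$.} Indeed, $\G_n(v)$ is the image of a vertex stabilizer $G_x$, and the finite image of $G_x$ in $G_m$ is conjugate into some $\G_m(u)$. By (a), $u$ lies over $v$. Comparing orders gives the claim.

\smallskip
Fix $n$. For $m\geq n$, collapsing the fibres of $\Gamma_m\to\Gamma_n$ gives a splitting of $G_m$ over the graph $\Gamma_n$. Let $(\cH_n,\Gamma_n)$ be the inverse limit of these graphs of groups as $m\to\infty$. Over a fixed finite graph $\Pi_1$ commutes with inverse limits, because a homomorphism from an inverse limit to a finite group factors through one of the terms. Hence $(\cH_n,\Gamma_n)$ is a splitting of $G$, and $(\cH_{n+1},\Gamma_{n+1})$ refines it.

By (c), $\cH_n(v)$ maps onto $\G_n(v)$, while $\cH_n(e)$ maps into $\G_n(e)$. So this splitting is reduced. By (b), $\cH_n(e)=\varprojlim_m\G_m(e)$ has Pr\"ufer rank at most $r$. Theorem \ref{main}(i) now provides $n$ such that $\Gamma_m=\Gamma_n$ for all $m\geq n$.

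For this $n$ we have $\cH_n(v)=\varprojlim_m\G_m(v)$. This group is finitely generated by Lemma \ref{count}(i). It fixes a vertex of each $T_m$, and hence a vertex $y_v$ of $T=\varprojlim T_m$. By (a) it has the same image as $G_{y_v}$ in each $G_m$, so it equals $G_{y_v}$. The group $\cH_n(e)$ fixes $y_{d_0(e)}$ and $t_ey_{d_1(e)}$. Their images in $T_n$ are distinct, as in (b), so $\cH_n(e)$ fixes an edge of $T$. Finally, the image of a vertex stabilizer $G_x$ in each $G_m$ is conjugate into some $\G_m(v)$. By compactness $G_x$ is conjugate into some $\cH_n(v)$.
\end{proof}

\begin{cor}\label{coherent}
The fundamental group of a proper finite graph of coherent pro-$p$ groups with $p$-adic analytic edge groups is coherent.
\end{cor}

\begin{proof}
A finitely generated subgroup $K$ acts on the standard tree with edge stabilizers of bounded Pr\"ufer rank. Theorem \ref{trees} gives a splitting of $K$ with finitely generated edge and vertex groups. The vertex groups lie in coherent groups, so they are finitely presented. Hence so is $K$.
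\end{proof}

\section{Splittings of $PD^n$ pro-$p$ groups}

\subsection{Limits of analytic subgroups}

Put $q=p$ for odd $p$ and $q=4$ for $p=2$. A pro-$p$ group $P$ is \emph{powerful} if $P/P^q$ is abelian. Recall from \cite{DDMS} that a finitely generated powerful group is uniform if and only if it is torsion-free, that $d(P)=\dim P$ for uniform $P$, and that every analytic pro-$p$ group has an open normal uniform subgroup.

\begin{lem}\label{rank}
The Pr\"ufer rank of a torsion-free analytic pro-$p$ group $C$ of dimension $m$ is bounded in terms of $m$ and $p$.
\end{lem}

\begin{proof}
Let $P$ be an open normal uniform subgroup. Conjugation on its Lie lattice gives a map from $C$ to $GL_m(\Z_p)$, which has finite rank. The kernel centralizes $P$, so it is centre-by-finite. By Schur's theorem its commutator subgroup is finite, and hence trivial. So the kernel is $\Z_p^j$ with $j\leq m$.
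\end{proof}

\begin{lem}\label{nodrop}
Let $G$ be finitely generated and torsion-free. Suppose that $C_i\to C$, where $C$ and all the $C_i$ are analytic of dimension $m$. Then $d(C_i)=d(C)$ for infinitely many $i$.
\end{lem}

\begin{proof}
Let $r$ bound the Pr\"ufer ranks of the $C_i$. Choose epimorphisms $f_i\colon F\to C_i$, with $F$ free of rank $r$. Pass to a subsequence along which the $f_i$ converge on a basis to a homomorphism $f\colon F\to G$, and $\ker f_i\to N$. Modulo any open normal subgroup of $G$ we have $f_i=f$ for large $i$. So $f$ induces an epimorphism from $Y=F/N$ onto $C$. For each $j$,
\begin{equation}\label{approx}
Y/\Phi^j(Y)\cong C_i/\Phi^j(C_i)\qquad\text{for all large }i .
\end{equation}
Thus $Y$ has Pr\"ufer rank at most $r$, and $d(Y)=d(C_i)$ for large $i$. It suffices to show that $K=\ker(Y\to C)$ is trivial.

Suppose not, and let $P_0$ be an open uniform subgroup of $Y$. If $K$ is infinite, then $\dim Y>m$, and we put $P=P_0$. If $K$ is finite, it contains an element $z$ of order $p$ that is central in $Y$, and we put $P=P_0\times\langle z\rangle$. In both cases $P$ is open and powerful, and $d(P)>m$.

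Choose $l$ with $\Phi^l(Y)\leq P$. By \eqref{approx} with $j=l+3$, some $C_i$ has an open subgroup $P'$ with $P'/\Phi^3(P')\cong P/\Phi^3(P)$. Put $Q=P'/(P')^q$. Then $Q/\Phi^3(Q)$ is abelian of exponent dividing $p^2$. So $\Phi^2(Q)=\Phi^3(Q)$, whence $\Phi^2(Q)=1$ and $Q$ is abelian. Thus $P'$ is powerful and torsion-free, and $m=\dim P'=d(P')=d(P)>m$, a contradiction.
\end{proof}

\subsection{Splitting over analytic subgroups}

We use two standard facts (see \cite[\S I.4.5 and its exercises]{Serre}). A subgroup of infinite index in a $PD^n$ pro-$p$ group has cohomological dimension less than $n$. For an analytic pro-$p$ group of finite cohomological dimension, the cohomological dimension equals the dimension.

\begin{proof}[Proof of Theorem \ref{PD}]
The group $G$ is finitely generated and torsion-free. We claim that if $G$ splits over an analytic subgroup $C$, then $\dim C=n-1$. If a vertex group of this splitting were open, then (T1), applied to its core and then to the finite quotient by the core, would give a vertex fixed by $G$. So the vertex groups and $C$ have cohomological dimension less than $n$. By the Mayer--Vietoris sequence, $H^{n-1}(C,\F_p)$ maps onto $H^n(G,\F_p)\neq0$. This proves the claim.

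By Lemma \ref{rank}, the analytic subgroups over which $G$ splits have bounded Pr\"ufer rank. Suppose that the theorem fails, and take $C_i\to C$ as in Proposition \ref{drop}. Then $C$ is analytic, and by the claim $C$ and all the $C_i$ have dimension $n-1$. But $d(C)\leq d(C_i)-2$ for all $i$, contrary to Lemma \ref{nodrop}.
\end{proof}

\section{Examples}

A connected profinite graph need not be connected by finite paths. We therefore check acylindricity with the following lemma, applied to the fixed subtree $T^g$ of an element $g\neq1$ that fixes an edge of the standard tree $T$.

\begin{lem}\label{star}
Let $\Delta$ be a pro-$p$ tree whose edge set $E$ is closed and non-empty. Let $W$ be a clopen subset of $V(\Delta)$ containing a vertex of every edge, and suppose that each vertex in $W$ lies on at most one edge. Then $\Delta$ has diameter at most $2$. If $W=V(\Delta)$, then $\Delta$ has diameter $1$.
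\end{lem}

\begin{proof}
Every vertex lies on an edge, for otherwise a clopen set of vertices missing the closed set $d_0(E)\cup d_1(E)$ would disconnect $\Delta$. For $e\in E$ put $\alpha(e)=d_1(e)$ if $d_1(e)\in W$, and $\alpha(e)=d_0(e)$ otherwise. Let $\beta(e)$ be the other vertex of $e$. Both maps are continuous. As $\alpha(E)\subseteq W$, the map $\alpha$ is injective, and $\Delta$ is the disjoint union of the closed sets $E$, $\alpha(E)$ and $\beta(E)$.

Sending $e$, $\alpha(e)$ and $\beta(e)$ to $\beta(e)$ therefore defines a continuous morphism from $\Delta$ onto the edgeless graph $\beta(E)$. By connectedness $\beta(E)$ is a single vertex, which lies on all edges. If this vertex belongs to $W$, there is only one edge.
\end{proof}

\subsection{Abelian edge groups}

The first example is modelled on a chain of cable spaces in $3$-manifold topology.

\begin{proof}[Proof of Theorem \ref{examples}(i)]
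Put
$$S=\langle c,x\mid [c^p,x]=1\rangle,\qquad A=\langle c^p,x\rangle,\qquad B=\langle c^p,cx\rangle .$$
The subgroup $Z=\langle c^p\rangle$ is central. The groups $A$ and $B$ are isomorphic to $\Z_p^2$, and they map isomorphically onto subgroups of index $p$ in $S^{ab}=\Z_p^2$.

In $S/Z=\langle c\rangle\amalg\langle x\rangle=\langle c\rangle\amalg\langle cx\rangle$ the subgroups $A/Z$ and $B/Z$ are free factors, so they are malnormal. Map $S/Z$ to $\Z_p\wr(\Z/p)$ by sending $x$ to $(1,0,\dots,0)$ and $c$ to a generator of $\Z/p$. Then $(cx)^p$ goes to the central element $(1,\dots,1)$. If $x^\lambda$ is conjugate to $(cx)^\mu$ in $S/Z$, taking $p$-th powers gives $(p\lambda,0,\dots,0)=(\mu,\dots,\mu)$, so $\lambda=\mu=0$. Hence
\begin{equation}\label{local}
\text{an element of $S$ fixing two points of $S/A\sqcup S/B$ lies in $Z$.}
\end{equation}

Form a line with vertex groups $S_0,\dots,S_n$, all copies of $S$, in which $B_{i-1}$ is identified with $A_i$ by
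$$c_{i-1}^p=x_i,\qquad c_{i-1}x_{i-1}=c_i^p\qquad(1\leq i\leq n).$$
This line of groups is reduced. Let $G$ be its fundamental group. Modulo $\Phi(G)$ the relations read $x_i=1$ and $c_{i-1}=x_{i-1}^{-1}$ for $1\leq i\leq n$. So $G=\langle x_0,c_n\rangle$ and $d(G)=2$.

Let $L=p^{-n}\Z_p^2\subset\Q_p^2$. Define $\phi\colon G\to L$ by sending $c_0,x_0$ to the standard basis of $\Z_p^2$ and putting
$$\phi(x_i)=p\,\phi(c_{i-1}),\qquad\phi(c_i)=p^{-1}\bigl(\phi(c_{i-1})+\phi(x_{i-1})\bigr).$$
By induction $\phi(c_i),\phi(x_i)$ is a basis of $\Q_p^2$. So the induced map $\phi_i\colon S_i\to L$ is injective on $A_i$ and on $B_i$, and $\phi(c_{i-1}),\phi(c_i)$ are linearly independent.

\smallskip
\emph{The line of groups is proper.} Let $N_i$ be an open normal subgroup of $S_i$ for each $i$. Choose an open subgroup $L'\leq L$ so small that $\phi_i^{-1}(L')\cap(A_i\cup B_i)\subseteq N_i$ for all $i$, and put $N_i'=N_i\cap\phi_i^{-1}(L')$. Then $N'_{i-1}\cap B_{i-1}$ is identified with $N_i'\cap A_i$, so the groups $S_i/N_i'$ form a line of finite $p$-groups.

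Its abstract fundamental group $\Pi$ maps to $L/L'$, injectively on the edge groups. By Bass--Serre theory the kernel is a free product of finite $p$-groups and a free group, so it is residually $p$ \cite{Gr}. Since the kernel is normal of $p$-power index, $\Pi$ is residually $p$. Thus $S_i/N_i'$ embeds in the pro-$p$ completion of $\Pi$, which is a quotient of $G$. As the $N_i$ were arbitrary, each $S_i$ embeds in $G$.

\smallskip
\emph{The splitting is $2$-acylindrical.} Let $g\neq1$ fix an edge of $T$, so that $\phi(g)\neq0$. The set $I=\{i\mid\phi(g)\notin\Q_p\phi(c_i)\}$ contains at least one of any two consecutive indices. By \eqref{local}, a vertex of $T^g$ over an index in $I$ lies on at most one edge of $T^g$. Now apply Lemma \ref{star}, with $W$ the set of these vertices.
\end{proof}

\begin{rem}\label{gap}
For $d(G)=k=2$ the right-hand side of \eqref{claimed} is $17$, so $n=18$ gives a counterexample. The example also contradicts \cite[Theorem 3.15]{CaZ}, the variant in which the number of generators of the edge groups is bounded. The proofs of both statements use \cite[Proposition 3.8]{CaZ}, according to which vertex groups at distance at least $2k+1$ generate their free pro-$p$ product. Here $S_0$ and $S_n$ generate the $2$-generated group $G$, whereas $d(S_0\amalg S_n)=4$. So that proposition fails, and with it \cite[Corollary 3.4]{CaZ}, from which it is derived.
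\end{rem}

\subsection{Free pro-$p$ groups}

We first produce malnormal subgroups by the standard method of leading monomials. Let $F$ be free pro-$p$ on $x,y,z_1,\dots,z_s$, where $s\geq0$. Identify $\Lambda=\F_p[[F]]$ with the ring of power series in the non-commuting variables $X=x-1$, $Y=y-1$, $Z_j=z_j-1$. The \emph{initial form} of $f\neq0$ is its non-zero homogeneous part of least degree. Let $\lm(f)$ be the first monomial of the initial form in a dictionary order with $Y$ as the first letter. Then $\lm(ff')=\lm(f)\lm(f')$, and the initial form of $g-1$ depends only on the conjugacy class of $g\in F$. We shall use the following observation.

\begin{enumerate}
\item[($*$)] Suppose that $g_1,\dots,g_m\in F\setminus\{1\}$ and that none of the words $\lm(g_j-1)$ is a prefix of another. Then the $g_j$ freely generate a subgroup. For $a\neq1$ in this subgroup, the initial form of $a-1$ is a polynomial in the initial forms of the $g_j-1$, and $\lm(a-1)$ is a non-empty product of the words $\lm(g_j-1)$.
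\end{enumerate}
Indeed, distinct products of the $g_j-1$ have distinct leading monomials, so their initial forms are linearly independent.

Using left-normed commutators, put
$$w(x,y)=y^{p^3}\,\bigl[[x,y,y],[y,x,x,x]\bigr]\in\Phi(F).$$
Since $p^3>7$, the initial form of $w-1$ is $\sigma\tau-\tau\sigma$, where
$$\sigma=Y^2X-2YXY+XY^2,\qquad\tau=YX^3-3XYX^2+3X^2YX-X^3Y .$$
It has degree $4$ in $X$ and degree $3$ in $Y$. Its terms beginning with $Y^2$ are those of $Y^2X\tau$. Writing $w-1=\theta'X+\theta Y$, we obtain for every $p$
$$\lm(w-1)=Y^2XYX^3,\qquad\lm(\theta)=Y^2X^4 .$$

\begin{lem}\label{malnormal}
The subgroup $A=\langle x,w(x,y),z_1,\dots,z_s\rangle$ is free on these generators, and it is a proper malnormal subgroup of $F$.
\end{lem}

\begin{proof}
Freeness follows from ($*$), and $A\neq F$ because $w\in\Phi(F)$. The augmentation ideal of $\Lambda$ is $\Lambda X\oplus\Lambda Y\oplus\bigoplus_j\Lambda Z_j$. The kernel of $\Lambda\to\F_p[[F/A]]$ is the left ideal generated by $X$, $w-1$ and the $Z_j$, namely
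$$J=\Lambda X\oplus\Lambda\theta Y\oplus\bigoplus\nolimits_j\Lambda Z_j .$$
Suppose that $g\notin A$ and $1\neq a\in A\cap gAg^{-1}$. Then $g-1\notin J$, while $(a-1)(g-1)=(ag-g)-(a-1)\in J$. If $fY$ is the component of $g-1$ in $\Lambda Y$, this says that
$$f\notin\Lambda\theta,\qquad(a-1)f\in\Lambda\theta .$$
As long as $\lm(f)$ ends in $\lm(\theta)$, cancel it by subtracting from $f$ a left multiple of $\theta$. This preserves both conditions, and the process stops because $\Lambda\theta$ is closed.

Now $\lm(a-1)\lm(f)$ ends in $Y^2X^4$ and $\lm(f)$ does not. So $\lm(a-1)$ ends in a non-empty prefix of $Y^2X^4$. But by ($*$) it is a product of the words $X$, $Z_j$ and $Y^2XYX^3$. Such a product does not end in $Y$, and every occurrence of $Y^2$ in it is followed by $XY$. This is a contradiction.
\end{proof}

Abstract free groups are known to have arbitrarily large reduced splittings (cf.\ \cite{BF}), for instance lines with vertex groups $\langle a^{m^i},b^{m^{n-i}}\rangle$. The next construction perturbs these by commutators. A similar pattern of identifications occurs in an improper graph of groups in \cite[Section 4]{Wi}.

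\begin{proof}[Proof of Theorem \ref{examples}(ii)]
Let $F$ be free on $x,y$, and put $A=\langle x,w(x,y)\rangle$ and $B=\langle y,w(y,x)\rangle$. By Lemma \ref{malnormal} both are proper malnormal subgroups, free of rank $2$. By ($*$), for $1\neq a\in A$ every monomial in the initial form of $a-1$ contains more letters $X$ than letters $Y$. By symmetry the opposite holds for $B$. So $A$ meets every conjugate of $B$ trivially.

Form a reduced line of copies $F_0,\dots,F_n$ of $F$, identifying $B_{i-1}$ with $A_i$ by
$$w(y_{i-1},x_{i-1})=x_i,\qquad y_{i-1}=w(x_i,y_i)\qquad(1\leq i\leq n).$$
Since $w\in\Phi(F)$, these $2n$ relators together with $x_0$ and $y_n$ form a basis of $F_0\amalg\dots\amalg F_n$. So the fundamental group $G$ is free on $x_0,y_n$.

In $G^{ab}$, written additively, $x_i=p^{3i}x_0$ and $y_i=p^{3(n-i)}y_n$. Thus the image of $F_i$ in $G$ is not procyclic. It is therefore free of rank $2$, and $F_i$ embeds in $G$ by the Hopf property. By the first paragraph, an element $g\neq1$ fixes at most one edge at each vertex of $T$. Lemma \ref{star} shows that the splitting is $1$-acylindrical.
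\end{proof}

The last example follows the scheme of Dunwoody's inaccessible group \cite{D93} and of its pro-$p$ version by Wilkes \cite{Wi}, with free groups in place of finite ones.

\begin{proof}[Proof of Theorem \ref{examples}(iii)]
For $j\geq0$ let $u_j(x,y)=[x,y,\dots,y]$, with $j+3$ entries $y$. Then $\lm(u_j-1)=Y^{j+3}X$. By ($*$), the elements $x,w,u_0,\dots,u_{i-1}$ freely generate a subgroup in which $\lm(a-1)$ ends in $X$ for all $a\neq1$. This subgroup therefore meets every conjugate of $\langle y\rangle$ trivially.

Let $P_0$ be the free pro-$p$ group on a basis $a_0,b_0,b_1,\dots$ converging to $1$. Define recursively
$$a_{i+1}=w(b_i,a_i),\qquad h_{i,i+1}=b_i,\qquad h_{j,i+1}=h_{j,i}\,u_j(b_i,a_i)\quad(0\leq j<i),$$
and put
$$C_i=\langle a_i,h_{0,i},\dots,h_{i-1,i}\rangle,\qquad F_i=\langle C_i,b_i\rangle,\qquad P_i=\langle C_i,b_i,b_{i+1},\dots\rangle .$$
Assume inductively that the listed generators of $C_i$, together with $b_i,b_{i+1},\dots$, form a basis of $P_i$. Then $C_i$ is a proper free factor of $F_i$, and $F_i$ also has the basis $b_i,a_i,h_{0,i+1},\dots,h_{i-1,i+1}$. By Lemma \ref{malnormal}, $C_{i+1}$ is a proper malnormal subgroup of $F_i$, free on its listed generators. Since $P_i=F_i\amalg\langle b_{i+1},b_{i+2},\dots\rangle$, the inductive assumption holds for $i+1$, and
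\begin{equation}\label{step}
P_i=F_i\amalg_{C_{i+1}}P_{i+1}.
\end{equation}
The retraction $F_i\to\langle b_i,a_i\rangle$ killing the $h_{j,i}$ maps $C_i$ to $\langle a_i\rangle$. It maps $C_{i+1}$ isomorphically onto the subgroup of the first paragraph, with $x=b_i$ and $y=a_i$. So $C_{i+1}$ meets every $F_i$-conjugate of $C_i$ trivially. Altogether,
\begin{equation}\label{local2}
\text{no element $g\neq1$ of $F_i$ fixes two points of $F_i/C_i\sqcup F_i/C_{i+1}$.}
\end{equation}

The element $u_j(b_i,a_i)$ lies in the normal closure of $b_i$, and $b_i\to1$. Hence the limits $h_j=\lim_ih_{j,i}$ exist, and $h_j\to1$. Each $h_j$ lies in every $P_n$. Modulo $\Phi(P_n)$ it equals $h_{j,n}$ if $j<n$, and $b_j$ if $j\geq n$. So $a_n,h_0,h_1,\dots$ is a basis of $P_n$. In other words $P_n=\langle a_n\rangle\amalg H$, where $H=\langle h_0,h_1,\dots\rangle$ does not depend on $n$.

The group $H$ is free of countably infinite rank. Identify it with the commutator subgroup of a free pro-$p$ group $Q$ of rank $2$, and put
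$$R_n=P_n\amalg_HQ=\langle a_n\rangle\amalg Q .$$
This group is free of rank $3$ and contains $P_n$. The retraction killing $a_n$ shows that $P_n\cap Q=H$. By \eqref{step}, $R_n=F_n\amalg_{C_{n+1}}R_{n+1}$. The image of $R_{n+1}$ in $R_n$ is free and retracts onto $Q$. It is larger than $Q$, because $a_{n+1}\in P_n\setminus H$. By the Hopf property it has rank $3$, and so $R_{n+1}$ embeds in $R_n$.

We obtain reduced splittings
$$R_0=F_0\amalg_{C_1}F_1\amalg_{C_2}\cdots\amalg_{C_{n-1}}F_{n-1}\amalg_{C_n}R_n\qquad(n\geq1),$$
each a proper refinement of the previous one. They are $2$-acylindrical by \eqref{local2} and Lemma \ref{star}, where $W$ consists of the vertices of $T^g$ that do not lie over the last vertex of the line.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} M. Bestvina and M. Feighn, \emph{Bounding the complexity of simplicial group actions on trees}, Invent. Math. 103 (1991), 449--469.

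\bibitem{CaZ} I. Castellano and P. A. Zalesskii, \emph{A pro-$p$ version of Sela's accessibility and Poincar\'e duality pro-$p$ groups}, Groups Geom. Dyn. 18 (2024), 1349--1368; arXiv:2206.01569.

\bibitem{ChZ} Z. Chatzidakis and P. Zalesskii, \emph{Pro-$p$ groups acting on trees with finitely many maximal vertex stabilizers up to conjugation}, Israel J. Math. 247 (2022); arXiv:2007.06867.

\bibitem{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem{D85} M. J. Dunwoody, \emph{The accessibility of finitely presented groups}, Invent. Math. 81 (1985), 449--457.

\bibitem{D93} M. J. Dunwoody, \emph{An inaccessible group}, in: Geometric group theory, Vol. 1, Cambridge University Press, 1993.

\bibitem{DJ} M. J. Dunwoody and J. M. Jones, \emph{A group with strange decomposition properties}, J. Group Theory 1 (1998), 301--305.

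\bibitem{Gr} K. W. Gruenberg, \emph{Residual properties of infinite soluble groups}, Proc. London Math. Soc. 7 (1957), 29--62.

\bibitem{Hill} M. E. Hill, \emph{Accessibility of partially acylindrical actions}, arXiv:2102.09887.

\bibitem{R} L. Ribes, \emph{Profinite graphs and groups}, Springer, 2017.

\bibitem{horizons} L. Ribes and P. Zalesskii, \emph{Pro-$p$ trees and applications}, in: New horizons in pro-$p$ groups, Birkh\"auser, 2000.

\bibitem{RZ} L. Ribes and P. Zalesskii, \emph{Profinite groups}, 2nd ed., Springer, 2010.

\bibitem{Sela} Z. Sela, \emph{Acylindrical accessibility for groups}, Invent. Math. 129 (1997), 527--565.

\bibitem{Serre} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem{Sh} M. Shusterman, \emph{Ascending chains of finitely generated subgroups}, J. Algebra 471 (2017); arXiv:1601.02135.

\bibitem{We} R. Weidmann, \emph{The Nielsen method for groups acting on trees}, Proc. London Math. Soc. 85 (2002), 93--118.

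\bibitem{Wi} G. Wilkes, \emph{On accessibility for pro-$p$ groups}, J. Algebra 525 (2019), 1--18.

\bibitem{Z} P. Zalesskii, \emph{JSJ decompositions of pro-$p$ groups}, arXiv:2511.22626.

\end{thebibliography}

\end{document}
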